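\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\tr}{\mathsf{t}}

\title{Rationality and Growth of Stable $F$-Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Along a periodic green mutation sequence, $F$-polynomials converge to formal power series after a change of variables given by the $C$-matrix. Eager and Franco observed this and Gupta proved it. The limits are known to be rational functions in type $\widetilde A_{1,r}$, while other examples are known only as infinite sums. We decide when a closed form exists, for every skew-symmetrizable matrix and every periodic green sequence. The limits always converge in the open unit polydisc. They are all rational exactly when the degrees of the $F$-polynomials grow linearly. Otherwise one of them is singular at every point of the unit torus, and so is neither algebraic nor $D$-finite. This happens for the $dP1$ quiver of Eager and Franco.

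We also estimate the coefficients. For uniformly expanding sequences on a matrix with a reddening sequence, the coefficients of degree at most $m$ add up to $\exp(\Theta(\sqrt m))$, whatever the rank and the rate of expansion. In particular, a connected acyclic quiver of infinite type has rational limits if it is tame and obeys this square root law if it is wild.
\end{abstract}

\section{Introduction}

A cluster algebra \cite{FZ1} is generated by cluster variables, which are produced from an initial seed by repeated mutation. Each cluster variable is determined by an integer vector and an \textbf{$F$-polynomial} \cite{FZ4}. The $F$-polynomials along an infinite mutation sequence usually have no limit. Eager and Franco \cite[Section 9.5]{EF} noticed that a limit appears once their exponents are rewritten using the $C$-matrix. Zhang \cite{Z} made this precise, and Gupta \cite{G} proved it for periodic green sequences of quivers. We call the limits \textbf{stable $F$-polynomials}. They are power series in $v$ variables, where $v$ is the rank.

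The next question is what kind of functions they are. The closest earlier results are these.
\begin{itemize}
\item The stable $F$-polynomial is rational for the Kronecker quiver \cite{Z}, and more generally in type $\widetilde A_{1,r}$ \cite{G}.
\item For the $r$-Kronecker and Gale--Robinson quivers, Gupta \cite{G} writes it as an infinite sum with terms of both signs.
\item Reading \cite{Re} computes limits of ratios of $F$-polynomials in affine rank two.
\item Kontsevich and Soibelman \cite{KoS} study when wall-crossing series converge near the origin.
\end{itemize}
These results do not say whether Gupta's sums can be put in closed form. We answer this for all periodic green sequences, which we call \textbf{green loops}. A power series is \textbf{$D$-finite} if it satisfies, in each variable, a nonzero linear differential equation with polynomial coefficients. Algebraic series are $D$-finite.

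\begin{theorem}\label{main}
The stable $F$-polynomials $S_1,\dots,S_v$ of a green loop of a skew-symmetrizable matrix converge in the open unit polydisc. The following are equivalent.
\begin{enumerate}
\item[(a)] The $F$-polynomials after $r$ mutations have degree $O(r)$.
\item[(b)] Each $S_i$ is rational, with a denominator that is a product of binomials $1-z^\delta$.
\item[(c)] Each $S_i$ is $D$-finite.
\item[(d)] Each $S_i$ extends holomorphically to a neighborhood of some point of the torus $|z_1|=\dots=|z_v|=1$.
\end{enumerate}
\end{theorem}

Degree growth is the standard test of integrability for such recurrences \cite{BV,FH}. Theorem \ref{main} shows that integrability does not suffice for a closed form: the Somos-4 recurrence is integrable, but its stable $F$-polynomial has a natural boundary (Corollary \ref{gr}).

Our second theorem gives the size of the coefficients. Let $\sigma(m)$ be the sum of the coefficients of total degree at most $m$ in $S_1+\dots+S_v$. A loop is \textbf{uniformly expanding} if its deformed $c$-vectors all grow at the same exponential rate (Definition \ref{udef}).

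\begin{theorem}\label{growth}
For a uniformly expanding green loop of a matrix with a reddening sequence, there are constants $A_1,A_2>0$ such that, for all large $m$,
$$e^{A_1\sqrt m}\le \sigma(m)\le e^{A_2\sqrt m}.$$
\end{theorem}

For acyclic quivers the two theorems separate tame from wild type (Corollary \ref{acyclic}). This parallels the characterization of Dynkin and Euclidean quivers by linear recurrences for friezes \cite{ARS,KeS}.

Both proofs start from Gupta's product formula \cite{G,LMN} and the positivity theorem \cite{GHKK}. In Section \ref{formula} we use these to prove convergence on an explicit cone and to derive a functional equation. The main step is that rationality forces linear growth. There the functional equation locates the possible poles, and the product formula then shows that any faster growth would make the series too large near the boundary of the cone. We treat only green loops, and Theorem \ref{growth} does not cover loops that mix several rates of growth.

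\section{Definitions}

\subsection{General Definitions}

We follow the conventions of \cite{FZ4}. Let $B=(b_{ij})$ be a $v\times v$ integer matrix, and let $D=\operatorname{diag}(d_1,\dots,d_v)$ be positive with $DB$ skew-symmetric. The standard basis of $\Z^v$ is $\alpha_1,\dots,\alpha_v$, and $\|\cdot\|$ is the maximum norm. We put
$$\omega(e,e')=e^\tr DBe',\qquad f(e)=e_1+\dots+e_v,$$
and write $|e|$ for $f(e)$ when $e\ge0$. The letter $A$ denotes a positive constant that depends only on the loop and may change from line to line.

\begin{definition}[Green Sequence]
Given a mutation sequence $k_1,k_2,\dots$, let $B_r$, $C_r$ and $G_r$ be the exchange matrix, $C$-matrix and $G$-matrix after $r$ steps. Let $F_{i,r}$ and $g_{i,r}$ be the $F$-polynomial and $g$-vector at index $i$. The $c$-vector of step $r$ is $c_r=C_{r-1}\alpha_{k_r}$. The sequence is \textbf{green} if $c_r\ge0$ for all $r$. A finite sequence is \textbf{reddening} if its last $C$-matrix is minus a permutation matrix.
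\end{definition}

\begin{theorem}[Known Facts]\label{facts}
The following hold for every mutation sequence.
\begin{enumerate}
\item[(i)] The $F$-polynomials have nonnegative coefficients, and each column of $C_r$ is nonnegative or nonpositive \cite{GHKK}.
\item[(ii)] $G_r^\tr D=DC_r^{-1}$ and $C_r^\tr DBC_r=DB_r$ \cite{FZ4,NZ}.
\item[(iii)] Each column of $C_r^{-1}$ is nonnegative or nonpositive. If the initial seed is replaced by its mutation at $k$, then $C_r$ is replaced by $EC_r$. Here $E$ differs from the identity only in row $k$, and depends only on $B$, $k$ and the sign of $C_r^{-1}\alpha_k$ \cite[Theorem 1.2, Proposition 1.4]{NZ}.
\end{enumerate}
\end{theorem}

We state the product formula in logarithmic form, for green sequences.

\begin{theorem}[Gupta's Formula \cite{G}, {\cite[Sections 3 and 4]{LMN}}]\label{gupta}
Take a green sequence and $\xi\in\R^v$. Define real numbers $\beta_1,\beta_2,\dots$ by
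$$\beta_r=\frac1{d_{k_r}}\log\Big(1+\exp\Big(\xi\cdot c_r+\sum_{s<r}\omega(c_r,c_s)\beta_s\Big)\Big).$$
Then $\log F_{i,N}(e^\xi)=-g_{i,N}^\tr D\sum_{r\le N}\beta_rc_r$.
\end{theorem}

\subsection{Definitions for Stabilization}

\begin{definition}[Green Loop]
A \textbf{green loop} of length $\ell$ is an infinite green sequence with $k_{r+\ell}=k_r$ and $B_\ell=B$. We put $T=C_\ell$ and $U=T^{-1}$. We assume that every index is mutated, since deleting the others changes neither the $c_r$ nor the $F$-polynomials.
\end{definition}

Both $T$ and $U$ are integer matrices, and they preserve $\omega$ by Theorem \ref{facts}(ii).

\begin{definition}[Stable $F$-Polynomial]
A matrix $M$ acts on monomials by $M(z^e)=z^{Me}$. The \textbf{deformed $F$-polynomials} of a green loop are $S_{i,n}=(-U^n)(F_{i,n\ell})$. The \textbf{stable $F$-polynomial} $S_i$ is their coefficientwise limit as $n\to\infty$.
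\end{definition}

The limit exists by Theorem \ref{rec} below. Gupta's limits are those with $i=k_\ell$, for the loop and its cyclic rotations. Replacing $\ell$ by a multiple does not change the $S_i$.

\begin{definition}[Deformed $c$-Vectors]\label{udef}
For $r\ge1$ and any $n$ with $n\ell\ge r$, put
$$u_r=-U^nc_{n\ell+1-r},\qquad \kappa_r=1/d_{k_{n\ell+1-r}}.$$
The loop is \textbf{uniformly expanding} if there is $\lambda>1$ with $A^{-1}\lambda^{r/\ell}\le\|u_r\|\le A\lambda^{r/\ell}$ for all $r$.
\end{definition}

\section{A Formula for Stable $F$-Polynomials}\label{formula}

\subsection{Derivation}

For quivers, the next two statements are essentially due to Gupta \cite{G}. We include proofs to cover the skew-symmetrizable case.

\begin{lemma}\label{green}
The vectors $u_r$ do not depend on $n$, and $u_{r+\ell}=Uu_r$. They are nonnegative, nonzero and distinct, and they span $\R^v$.
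\end{lemma}

\begin{proof}
Let $k=k_1$. Step $r$ changes only coordinate $k_r$ of the vector $C_{r-1}^{-1}\alpha_k$. Its sign can therefore change only if it equals $\pm\alpha_{k_r}$, in which case $c_r=\pm\alpha_k$ with the same sign. The vector is negative after the first step, and the sequence is green. So it stays negative, and no later $c_r$ is a multiple of $\alpha_k$.

By Theorem \ref{facts}(iii), the $C$-matrices relative to the seed reached after one step are $C_1^{-1}C_r$. The matrix $C_1^{-1}$ changes only coordinate $k$, so each $C_1^{-1}c_r$ with $r>1$ has a positive coordinate. Thus the sequence $k_2,k_3,\dots$ is again green. By induction, the $C$-matrices relative to the seed after $s$ steps are $C_s^{-1}C_r$, and
$$C_N^{-1}c_r\le0\qquad(r\le N).$$
Since $C_N^{-1}c_{N+1}=\alpha_{k_{N+1}}$, the $c_r$ are distinct. Taking $s=\ell$ gives $C_{r+\ell}=TC_r$ and $c_{r+\ell}=Tc_r$. Finally, when an index $j$ is first mutated, its $c$-vector is $\alpha_j$ plus a combination of earlier $c_r$. So the $c_r$ span. All the claims follow.
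\end{proof}

\begin{theorem}\label{rec}
Fix $n$ and $\zeta\in\R^v$. Define $a_r$ and $L_r$ for $r=n\ell,n\ell-1,\dots,1$ by
\begin{equation}\label{eqrec}
a_r=\zeta\cdot u_r+\sum_{r<s\le n\ell}\omega(u_r,u_s)\kappa_sL_s,\qquad L_r=\log(1+e^{a_r}),
\end{equation}
and put $\Lambda_n(\zeta)=\sum_r\kappa_rL_ru_r\ge0$. Then
\begin{equation}\label{eqlog}
\log S_{i,n}(e^\zeta)=d_i\,\Lambda_n(\zeta)_i .
\end{equation}
The $S_{i,n}$ are polynomials. They converge coefficientwise to the series with nonnegative integer coefficients
\begin{equation}\label{eqsum}
S_i=\sum_{(m_r)}z^{\sum m_ru_r}\prod_r\binom{\kappa_r\big(d_i(u_r)_i+\sum_{s<r}m_s\,\omega(u_s,u_r)\big)}{m_r},
\end{equation}
where $(m_r)$ runs over finitely supported sequences of nonnegative integers.
\end{theorem}

\begin{proof}
Apply Theorem \ref{gupta} with $N=n\ell$ and $\xi=-(U^n)^\tr\zeta$, and number the steps backwards. Theorem \ref{facts}(ii) turns it into \eqref{eqlog}. Thus $S_{i,n}=\prod_r(1+e^{a_r})^{\kappa_rd_i(u_r)_i}$. For small $z=e^\zeta$, expand the factors by the binomial theorem in the order $r=1,2,\dots$, each time substituting
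$$e^{a_r}=z^{u_r}\prod_{s>r}(1+e^{a_s})^{\kappa_s\omega(u_r,u_s)}.$$
This gives the part of \eqref{eqsum} with $m_r=0$ for $r>n\ell$. By Lemma \ref{green} all exponents are nonnegative, and only finitely many $(m_r)$ contribute to each one. The coefficients are nonnegative integers by Theorem \ref{facts}(i).
\end{proof}

We now turn to analytic convergence. Define the open convex cone
$$\cC=\Big\{\zeta\in\R^v:\ \limsup_{r\to\infty}\frac{\zeta\cdot u_r}{|u_r|}<0\Big\}.$$
It contains the open negative orthant, and $T^\tr\cC=\cC$. Because the $u_r$ are distinct lattice points, $\sum_r|u_r|e^{-\tau|u_r|}$ is finite for every $\tau>0$.

\begin{lemma}\label{tail}
Suppose that $\zeta\cdot u_s\le-2\tau|u_s|$ for all $s>r$, and that $\sum_{s>r}\kappa_s\|DBu_s\|e^{-\tau|u_s|}\le\tau$. Then, for every $n$,
$$L_s\le e^{-\tau|u_s|}\quad(s>r),\qquad \Big\|DB\sum_{s>r}\kappa_sL_su_s\Big\|\le\tau .$$
\end{lemma}

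\begin{proof}
We have $a_s=u_s\cdot\big(\zeta+DB\sum_{p>s}\kappa_pL_pu_p\big)$. If the first bound holds for all $p>s$, then $a_s\le-\tau|u_s|$, so it holds for $s$. Descending induction gives the first bound, and the second follows.
\end{proof}

\begin{theorem}\label{conv}
For $\zeta\in\cC$ the series $S_i(e^\zeta)$ converges, and $S_{i,n}(e^\zeta)\to S_i(e^\zeta)$ locally uniformly. In particular $S_i$ converges in the open unit polydisc.
\end{theorem}

\begin{proof}
Given $\zeta_0\in\cC$, choose $\tau$ small and then $r$ large so that Lemma \ref{tail} applies to all $\zeta$ near $\zeta_0$. The terms of $\Lambda_n(\zeta)$ with $s>r$ have a bounded sum. The remaining $r$ terms are then bounded by \eqref{eqrec}. So the $S_{i,n}$ are bounded near $e^{\zeta_0}$, uniformly in $n$. Their coefficients are nonnegative, so they are uniformly bounded on an open polydisc centered at $0$ that contains $e^{\zeta_0}$. On that polydisc, coefficientwise convergence implies locally uniform convergence.
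\end{proof}

We write $\Lambda(\zeta)=\lim_n\Lambda_n(\zeta)$ for $\zeta\in\cC$.

\begin{theorem}\label{feq}
Put $y_j(z)=z_j^{-1}\prod_iS_i(z)^{b_{ij}}$ and $S^g=\prod_jS_j^{g_j}$. For $z=e^\zeta$ with $\zeta\in\cC$ and all $n\ge0$,
\begin{equation}\label{eqfeq}
(T^nS_i)(z)=S(z)^{g_{i,n\ell}}\,F_{i,n\ell}\big(y(z)\big).
\end{equation}
\end{theorem}

\begin{proof}
Run \eqref{eqrec} with $(n+m)\ell$ steps at the point $(T^n)^\tr\zeta$. The steps with $r>n\ell$ form the recursion with $m\ell$ steps at $\zeta$, with indices shifted by $n\ell$. They contribute $U^n\Lambda_m(\zeta)$. The first $n\ell$ steps form the recursion with $n\ell$ steps at the point
$$(T^n)^\tr\zeta+DBU^n\Lambda_m(\zeta)=(T^n)^\tr\big(\zeta+DB\Lambda_m(\zeta)\big).$$
By \eqref{eqlog}, the definition of $S_{i,n}$ and Theorem \ref{facts}(ii),
$$\log(T^nS_{i,n+m})(e^\zeta)=g_{i,n\ell}^\tr D\Lambda_m(\zeta)+\log F_{i,n\ell}\big(e^{-\zeta-DB\Lambda_m(\zeta)}\big).$$
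Let $m\to\infty$ and use $-DB=B^\tr D$.
\end{proof}

\subsection{Formula Discussion}

The right side of \eqref{eqfeq} is a cluster variable with principal coefficients, evaluated at $x_j=S_j$ with frozen variables $z_j^{-1}$. So the stable $F$-polynomials are coordinates in which the loop acts by the monomial substitution $T$.

Formulas \eqref{eqlog} and \eqref{eqsum} serve different purposes. The sum \eqref{eqsum} has cancellation, but it can be evaluated when the $u_r$ grow linearly. The sum defining $\Lambda_n$ has no cancellation, so any one of its terms gives a lower bound:
\begin{equation}\label{eqone}
|\Lambda_n(\zeta)|\ge\kappa_r|u_r|L_r .
\end{equation}

\begin{example}
Take the Kronecker quiver, with $b_{12}=-b_{21}=2$, and the loop $1,2$. Then $u_r=(r-1,r)$. With $q=z_1z_2$, Zhang's formula reads
$$S_1=1+\frac{z_1z_2^2}{(1-q)^2},\qquad S_2=1+\frac{z_2}{(1-q)^2}.$$
The substitution $T$ fixes $q$, and $TS_1=1+z_1^{-1}(1-q)^{-2}$. For $i=n=1$, equation \eqref{eqfeq} is the exchange relation $S_1\cdot TS_1=S_2^2+z_1^{-1}$.
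\end{example}

\section{Rationality of Stable $F$-Polynomials}

\subsection{Natural Boundaries}

We need the theorem of P\'olya and Carlson \cite{Ca,Po} in several variables. Results of this kind are due to Straube \cite{St}. We give a short proof of the version we use.

\begin{lemma}\label{pc}
Let $H\in\Z[[z_1,\dots,z_v]]$ converge in the open unit polydisc. If $H$ extends holomorphically to a neighborhood of a point $w_0$ of the unit torus, then $H$ is rational.
\end{lemma}

\begin{proof}
Write $H(tw)=\sum_mP_m(w)t^m$, and let $\Delta_k=\det(P_{a+b})_{0\le a,b<k}\in\Z[w]$. We use P\'olya's estimate \cite{Po}: if a power series is holomorphic in a simply connected domain of conformal radius $\rho$ at $0$, then its $k$th Hankel determinant is at most $\rho^{-k^2}e^{o(k^2)}$ in absolute value. The estimate is uniform over locally bounded families.

For all $w$ in the torus, $t\mapsto H(tw)$ is holomorphic in the unit disc, so $\log|\Delta_k(w)|\le o(k^2)$. For $w$ near $w_0$, it is holomorphic in the union of the unit disc and a fixed small disc about $1$. This union has conformal radius $\rho>1$. So the average of $\log|\Delta_k|$ over the torus is negative for large $k$. For a nonzero polynomial with integer coefficients this average is nonnegative, by Jensen's formula applied one variable at a time. Hence $\Delta_k=0$ for large $k$. By Kronecker's criterion, $H(tw)$ is a rational function of $t$ over $\mathbb Q(w)$, and so $H$ is rational.
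\end{proof}

\subsection{Linear Growth Implies Rationality}

\begin{lemma}\label{ab}
If $\deg F_{i,r}=O(r)$ for all $i$, then condition (b) of Theorem \ref{main} holds.
\end{lemma}

\begin{proof}
By the exchange relation, $F_{k_r,r}F_{k_r,r-1}$ has a term divisible by $y^{c_r}$. So $|c_r|=O(r)$, and $\|T^n\|=O(n)$ because the $c_r$ span. By Kronecker's theorem on algebraic integers, the eigenvalues of $T$ are roots of unity. After replacing $\ell$ by a multiple, we have $(U-1)^2=0$. For $1\le j\le\ell$ we can then write
$$u_{j+n\ell}=u_j+n\delta_j,$$
where $\delta_j$ is nonnegative and nonzero by Lemma \ref{green}. Put $\gamma(e)=f((U-1)e)$, so that $\gamma(u_r)\ge1$ for all $r$.

Let $e$ be an exponent that occurs in $S_i$. For all large $n$, the vector $-T^ne=-e+n(U-1)e$ is an exponent of $F_{i,n\ell}$. Its degree is at most $An$, so $\gamma(e)\le A$. Therefore the terms of \eqref{eqsum} with $\sum m_r\gamma(u_r)>A$ cancel, and we may discard them.

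In a remaining term, let $r_1<\dots<r_p$ be the indices with $m_r\ne0$. There are finitely many choices for $p$, for the values $m_{r_a}$, and for the residues $j_a$ of the $r_a$ modulo $\ell$. Fix such a choice. The possible indices are then
$$r_a=r_a^0+\ell(w_1+\dots+w_a),\qquad w\in\Z_{\ge0}^p,$$
where the $r_a^0$ are the smallest possible ones. The product of binomial coefficients is a polynomial in $w$. The monomial is a fixed monomial times
$$\prod_{b=1}^p\Big(z^{\sum_{a\ge b}m_{r_a}\delta_{j_a}}\Big)^{w_b}.$$
Summing over $w$ gives a rational function of the required form.
\end{proof}

\subsection{Rationality Implies Linear Growth}

In this subsection we assume that $S_i=P_i/Q_i$ for all $i$, with $P_i$ and $Q_i$ coprime polynomials. Since $S_i$ is holomorphic at the origin, $Q_i(0)\ne0$.

\begin{lemma}\label{poles}
Some positive power of $T$ fixes every exponent of every $Q_i$.
\end{lemma}

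\begin{proof}
Equation \eqref{eqfeq} is now an identity of rational functions. Its right side is a Laurent polynomial in the $z_j$ and the $S_j$. So, in the ring of Laurent polynomials, each prime factor of $T^nQ_i$ divides $\prod_jP_jQ_j$. The number of prime factors of $T^nQ_i$, with multiplicity, does not depend on $n$. Hence two of the $T^nQ_i$ agree up to a unit, and $T^mQ_i$ is a unit times $Q_i$ for some $m>0$. It follows that $T^m$ permutes the finite set of differences of exponents of $Q_i$. This set contains the exponents themselves, because $0$ is one of them.
\end{proof}

\begin{lemma}\label{roots}
All eigenvalues of $U$ are roots of unity.
\end{lemma}

\begin{proof}
Let $\pi$ be the spectral projection onto the generalized eigenspaces of $U$ belonging to roots of unity. Consider the families $U^nu_j$ for $1\le j\le\ell$. By the Jordan form, $|U^nu_j|$ lies between two constant multiples of $(n+1)^h\rho^n$, for some $h\ge0$ and $\rho$ depending on $j$. The minimal polynomial of $U$ on the vector $u_j$ is monic with integer coefficients. So by Kronecker's theorem, either $\rho>1$, or $\rho=1$ and $\pi u_j=u_j$. Since the $u_r$ span, it is enough to exclude $\rho>1$.

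First we bound the sum in \eqref{eqrec}. Let $r=j+n\ell$ and $s>r$. Since $\rho\ge1$ in every family,
$$|\omega(u_r,u_s)|=|\omega(u_j,u_{s-n\ell})|\le A|u_{s-n\ell}|\le A|u_s|.$$
So in the recursion with $m\ell\ge r$ steps,
\begin{equation}\label{eqdrift}
a_r\ge\zeta\cdot u_r-A\,|\Lambda_m(\zeta)|.
\end{equation}

Now fix $r=j+n\ell$ with $n$ large. Put $\delta=n^{-v}$ and $\epsilon=\min(\delta,1/|u_r|)$, and define $\zeta$ by
$$\zeta\cdot e=-\delta f(\pi e)-\epsilon f(e).$$
Then $\zeta\in\cC$. Indeed, the second term dominates along a family with $\rho>1$, and $\zeta\cdot u_s=-(\delta+\epsilon)|u_s|$ along the other families. Also $\zeta\cdot u_r\ge-A$, because $\|\pi u_r\|\le An^v$.

By Lemma \ref{poles}, $Q_i(e^\zeta)=Q_i(t,\dots,t)$ with $t=e^{-\delta-\epsilon}$. This is a nonzero polynomial in $t$, so $|Q_i(e^\zeta)|\ge n^{-A}$ for large $n$. The numerators $P_i(e^\zeta)$ are bounded. By \eqref{eqlog} and Theorem \ref{conv}, $|\Lambda_m(\zeta)|\le A\log n$ for all large $m$. Then \eqref{eqdrift} gives $L_r\ge n^{-A}$, and \eqref{eqone} gives $|u_r|\le n^{A}$. So $\rho=1$.
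\end{proof}

\begin{lemma}\label{jordan}
We have $\|T^n\|+\|U^n\|=O(n)$.
\end{lemma}

\begin{proof}
By Lemma \ref{roots} we may replace $\ell$ by a multiple and assume that $U$ is unipotent. Then $U$ fixes the exponents of the $Q_i$. Each $U^nu_j$ is a polynomial in $n$, of degree $h_j\ge1$ because the $u_r$ are distinct. Let $h=\max h_j$. Since the $u_r$ span, it is enough to show that $h=1$.

Put $\theta_r=|u_{r+\ell}|/|u_r|-1$. For $r=j+n\ell$ we have $\theta_r=h_j/n+O(n^{-2})$. So $M_r=\max_{s\ge r}\theta_s$ is positive and nonincreasing, and
\begin{equation}\label{eqM}
M_r\sim h\ell/r .
\end{equation}
Suppose that $M_r>M_{r+1}$, so that $\theta_r=M_r$. For $M_{r+1}<t<M_r$ define $\zeta$ by
$$\zeta\cdot e=f(Ue)-(1+t)f(e).$$
Then $\zeta\cdot u_s=(\theta_s-t)|u_s|$ for all $s$, and in particular $\zeta\in\cC$. We estimate $|\Lambda(R\zeta)|$ in two ways as $R\to\infty$.

A nonzero exponent $e$ of $Q_i$ has $\zeta\cdot e=-t|e|<0$, so $Q_i(e^{R\zeta})\to Q_i(0)$. Since $\|\zeta\|\le A$, we get $|\Lambda(R\zeta)|\le AR$ for large $R$, with $A$ independent of $r$ and $t$.

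Next fix $\tau$ so large that the second hypothesis of Lemma \ref{tail} holds. The first hypothesis holds at $R\zeta$ for large $R$, since $\theta_s\le M_{r+1}<t$ for $s>r$. So $a_r\ge\big(R(M_r-t)-\tau\big)|u_r|$. As $L_r\ge a_r$, inequality \eqref{eqone} gives
$$|\Lambda(R\zeta)|\ge\kappa_r\big(R(M_r-t)-\tau\big)|u_r|^2 .$$
Compare the two estimates, let $R\to\infty$, and then let $t\to M_{r+1}$. We obtain
$$M_r-M_{r+1}\le A|u_r|^{-2}.$$
For large $r$, the equality $\theta_r=M_r$ forces $h_j=h$, by \eqref{eqM}. So $M_r-M_{r+1}\le Ar^{-2h}$ for all large $r$. Summing gives $M_r\le Ar^{1-2h}$, and \eqref{eqM} then forces $h=1$.
\end{proof}

\begin{lemma}\label{ba}
We have $\deg F_{i,r}=O(r)$ for all $i$.
\end{lemma}

\begin{proof}
By Lemma \ref{jordan} and Theorem \ref{facts}(ii), $\|g_{i,n\ell}\|=O(n)$. So by \eqref{eqfeq} the rational function $F_{i,n\ell}(y(z))$ has degree $O(n)$.

The rational map $z\mapsto y(z)$ is dominant, because $z_jy_j(z)\to1$ at the origin. Take a very general line in $y$-space, so that every $F_{i,n\ell}$ keeps its degree on this line. Take an irreducible curve $\Gamma$ in its preimage that dominates it. The degree of $F_{i,n\ell}$ is at most the degree of the function $F_{i,n\ell}\circ y$ on $\Gamma$, which is $O(n)$ by B\'ezout's theorem.

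This proves the claim when $\ell$ divides $r$. The other cases follow from fewer than $\ell$ exchange relations, since $B_r$ is periodic and $|c_r|=O(r)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Convergence is Theorem \ref{conv}. Lemma \ref{ab} shows that (a) implies (b), and (b) clearly implies (c). A convergent $D$-finite series continues analytically along every path that avoids a certain algebraic hypersurface. No such hypersurface contains the unit torus, so (c) implies (d). If (d) holds, then all the $S_i$ are rational by Lemma \ref{pc}, and Lemma \ref{ba} gives (a).
\end{proof}

\section{Growth of Coefficients}

\begin{lemma}\label{lip}
Suppose that $B$ has a reddening sequence. For $y$ in a compact subset of $\R_{>0}^v$, we have $\log F_{i,r}(y)=O(\|g_{i,r}\|)$, uniformly in $i$ and $r$.
\end{lemma}

\begin{proof}
We use the theta functions $\vartheta_g$ of \cite{GHKK}, with principal coefficients. They have nonnegative coefficients and nonnegative structure constants, $\vartheta_{g+g'}$ occurs in $\vartheta_g\vartheta_{g'}$, and a cluster variable with $g$-vector $g$ equals $\vartheta_g$. The initial variables are the $\vartheta_{\alpha_j}$. A reddening sequence ends at the cluster of the $\vartheta_{-\alpha_j}$. Let $Z_j$ be the $F$-polynomial of $\vartheta_{-\alpha_j}$. Writing $g=g_{i,r}$ as a sum of vectors $\pm\alpha_j$, we see that $F_{i,r}$ is coefficientwise at most $\prod_jZ_j^{\max(-g_j,0)}$.
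\end{proof}

\begin{proof}[Proof of Theorem \ref{growth}]
Put $\Sigma(\epsilon)=\sum_iS_i(e^{-\epsilon},\dots,e^{-\epsilon})$. We first show that there are $K_1,K_2>0$ with
\begin{equation}\label{eqsig}
e^{K_1/\epsilon}\le\Sigma(\epsilon)\le e^{K_2/\epsilon}\qquad\text{for small }\epsilon>0 .
\end{equation}
Choose $n$ with $1\le\epsilon\lambda^n<\lambda$, and define $\zeta$ by $\zeta\cdot e=-\epsilon f(U^ne)$. Thus $(T^n)^\tr\zeta=(-\epsilon,\dots,-\epsilon)$. The loop is uniformly expanding and the $u_r$ span, so $\|U^n\|\le A\lambda^n$ and $\|\zeta\|\le A$. Moreover
$$\zeta\cdot u_r=-\epsilon|u_{r+n\ell}|\le-|u_r|/A\qquad\text{for all }r.$$
So $\zeta$ stays in a compact subset of $\cC$ as $\epsilon$ varies. By Theorem \ref{conv}, $\Lambda(\zeta)$ is bounded and $y(e^\zeta)$ stays in a compact subset of $\R^v_{>0}$.

Equation \eqref{eqfeq}, Lemma \ref{lip} and Theorem \ref{facts}(ii) now give
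$$\log S_i(e^{-\epsilon},\dots,e^{-\epsilon})\le A\|g_{i,n\ell}\|\le A\|U^n\|\le A/\epsilon .$$
This is the upper bound. For the lower bound, run \eqref{eqrec} with $(n+m)\ell$ steps at $(-\epsilon,\dots,-\epsilon)$. As in the proof of Theorem \ref{feq},
$$a_{n\ell+1}=u_1\cdot\big(\zeta+DB\Lambda_m(\zeta)\big),$$
which is at least $-A$ for large $m$. So \eqref{eqone} gives $|\Lambda(-\epsilon,\dots,-\epsilon)|\ge|u_{n\ell+1}|/A\ge1/(A\epsilon)$. This proves \eqref{eqsig}.

Since the coefficients are nonnegative,
$$\sigma(m)\le e^{\epsilon m}\,\Sigma(\epsilon),\qquad \Sigma(\epsilon)\le\sigma(m)+e^{-\epsilon m/2}\,\Sigma(\epsilon/2).$$
Take $\epsilon=2\sqrt{K_2/m}$. The first inequality gives the upper bound for $\sigma(m)$. In the second, the last term is at most $1$, so $\sigma(m)\ge e^{K_1/\epsilon}-1$.
\end{proof}

\section{Stable $F$-Polynomials of Specific Quivers}

In this section $F_r=F_{k_r,r}$, and $F_r=1$ for $r\le0$.

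\subsection{Acyclic Quivers}

Take a connected acyclic quiver that is not of Dynkin type. Number its vertices so that $b_{ij}\ge0$ for $i<j$, and repeat the sequence $1,\dots,v$. Each mutation acts on the $C$-matrix by a simple reflection, so $c_r=s_{k_1}\cdots s_{k_{r-1}}\alpha_{k_r}$. These roots are positive because powers of a Coxeter element are reduced \cite{Sp}. So we have a green loop, and $T$ is the Coxeter transformation.

\begin{corollary}\label{acyclic}
If the quiver is Euclidean, then all the $S_i$ are rational. If it is wild, then some $S_i$ is singular at every point of the unit torus, and $\log\sigma(m)=\Theta(\sqrt m)$.
\end{corollary}

\begin{proof}
The exchange relations are $F_rF_{r-v}=y^{c_r}+\prod_{r-v<s<r}F_s^{|b_{k_sk_r}|}$, where factors with $s\le0$ are omitted. For $r>v$ the roots satisfy $c_r+c_{r-v}=\sum_{r-v<s<r}|b_{k_sk_r}|c_s$, and for $r\le v$ they satisfy $c_r=\alpha_r+\sum_{s<r}|b_{sr}|c_s$. Induction gives $\deg F_r=|c_r|$.

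The $c_r$ and the $u_r$ are the preprojective and preinjective roots, in some order. They grow linearly in Euclidean type. In wild type they grow like $\lambda^{r/v}$, where $\lambda>1$ is the spectral radius of $T$ \cite{Ri,Ta}. Also $v,\dots,1$ is a reddening sequence. Now apply Theorems \ref{main} and \ref{growth}.
\end{proof}

\subsection{$K_r$}

Suppose that mutation at vertex $1$ only relabels the quiver cyclically, as it does for the $r$-Kronecker quiver $K_r$ and for Gale--Robinson quivers. Then \eqref{eqrec} is invariant under a shift by a single step, combined with a monomial substitution. So the $S_i$ differ from one another by monomial substitutions. If one is rational, then all are.

By Corollary \ref{acyclic} and Lemma \ref{pc}, Gupta's series for $K_r$ therefore has the unit torus as a natural boundary for every $r\ge3$. For $K_3$ we have $u_1=(0,1)$, $u_2=(1,3)$, $u_3=(3,8)$, and \eqref{eqlog} gives
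$$S_2=1+z_2+3z_1z_2^3+3z_1^2z_2^6+8z_1^3z_2^8+15z_1^4z_2^{11}+6z_1^5z_2^{14}+28z_1^6z_2^{16}+30z_1^7z_2^{19}+\cdots .$$
The coefficients are irregular, but their partial sums grow like $\exp(\Theta(\sqrt m))$.

\subsection{Gale--Robinson Quivers}

For the Gale--Robinson quivers considered in \cite{G}, the cyclic sequence $1,\dots,v$ is a green loop \cite{G,JMZ}. Its exchange relations have the form
$$F_rF_{r-v}=F_{r-a}F_{r-v+a}+y^{c_r}F_{r-b}F_{r-v+b},\qquad 0<a,b<v.$$
The $dP1$ quiver, which gives the Somos-4 recurrence, is the case $(v,a,b)=(4,2,1)$.

\begin{corollary}\label{gr}
Every stable $F$-polynomial of such a loop is singular at every point of the unit torus. In particular, the series of Eager and Franco for $dP1$ is not $D$-finite.
\end{corollary}

\begin{proof}
The exchange relation gives
$$|c_r|\le\deg F_r-\deg F_{r-b}+\deg F_{r-v}-\deg F_{r-v+b}.$$
Summed over $1\le r\le N$, the right side telescopes to at most $b\max_{r\le N}\deg F_r$. The $c_r$ are distinct, so $\frac1N\sum_{r\le N}|c_r|\to\infty$. Hence condition (a) of Theorem \ref{main} fails. By the cyclic symmetry no $S_i$ is rational, and Lemma \ref{pc} finishes the proof.
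\end{proof}

\section{Future Research}

Our lower bounds use greenness through \eqref{eqone}. We do not know whether Theorem \ref{main} holds for every loop whose deformed $F$-polynomials converge.

Rational stable $F$-polynomials have coefficients of polynomial growth, while those in Theorem \ref{growth} grow like the partition function. Is there a gap between these two rates? That is, does every green loop that fails (a) satisfy $\sigma(m)\ge e^{c\sqrt m}$ for some $c>0$ and all large $m$?

Finally, a natural boundary rules out linear differential equations but not nonlinear ones, as modular forms show. It would be interesting to know whether the series for $K_3$ or $dP1$ is differentially algebraic.

\end{document}
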